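\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Fano reduction of complete flag varieties]{Fano Reduction and
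Rigidity of Complete Flag Varieties in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15; Secondary 14J45, 14G17, 14D06, 11G35}
\keywords{Complete flag variety, Fano scheme, rigidity, good reduction,
positive characteristic, unsplit family of rational curves}

\begin{document}

\begin{abstract}
We prove that complete flag varieties are rigid in smooth Fano families
in positive and mixed characteristic. If one geometric fiber of such a
family over a connected noetherian scheme is isomorphic to $G/B$, then
the family is \'etale locally trivial. There is no restriction on $G$ or
on the residue characteristics. Over the complex numbers this rigidity
is a theorem of Weber and Wi\'sniewski. As applications, we prove the
Shafarevich conjecture for Fano schemes whose generic fiber is a form of
$G/B$, and we determine which forms of $G/B$ over a local field have
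Fano reduction.

The geometric input is a contraction theorem valid in every
characteristic. An unsplit rational curve of anticanonical degree at
least two is a fiber of a smooth $\PP^1$-fibration as soon as some
quadratic relation among divisors is nonzero on its class. The fibration
is constructed from the deformations of the curve, without the minimal
model program.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be the scheme of Borel subgroups of a semisimple Chevalley
group over $\ZZ$. For an algebraically closed field $k$, we call
$\cF_k=G/B$ a \emph{complete flag variety}. The stabilizer $B$ is thus
always reduced. A \emph{Fano scheme} over $S$ is a smooth proper
$S$-scheme whose geometric fibers are connected and have ample
anticanonical bundle.

Complete flag varieties have no nontrivial small deformations in any
characteristic \cite{Demazure77}. They can still degenerate, as
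$\PP^1\times\PP^1$ does to the even Hirzebruch surfaces. Over $\CC$,
Weber and Wi\'sniewski \cite{WW} proved that they never degenerate to a
different Fano manifold. Our main theorem settles the same problem in
positive and mixed characteristic.

\begin{theorem}\label{thm:rigidity}
Let $S$ be a connected noetherian scheme and let $\cX\to S$ be a smooth
projective morphism. Assume that every rational curve in every geometric
fiber has positive anticanonical degree, as is the case when $\cX$ is a
Fano scheme. If one geometric fiber is a complete flag variety $\cF_k$,
then $\cX$ is isomorphic to $\cF\times S$ locally for the \'etale
topology on $S$.
\end{theorem}

For a form of $G/B$ over a number field, reduction as a Fano variety is
therefore the same as good reduction as a flag variety in the sense of
Javanpeykar and Loughran \cite{JLflags}. This gives the Shafarevich
conjecture for these Fano varieties (Corollary~\ref{cor:shafarevich}).

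Let $X$ be a smooth projective variety over an algebraically closed
field. Write $N^1(X)$ and $N_1(X)$ for the real vector spaces of divisors
and of curves modulo numerical equivalence. Given a basis
$D_1,\ldots,D_r$ of $N^1(X)$, every symmetric bilinear form on $N_1(X)$
can be written uniquely as
\[
 Q(\gamma,\beta)=\sum_{i,j=1}^r q_{ij}(D_i\cdot\gamma)(D_j\cdot\beta),
 \qquad q_{ij}=q_{ji}\in\RR.
\]
We call $Q$ a \emph{quadratic relation} on $X$ if
\[
 \sum_{i,j=1}^r q_{ij}\,(D_i\cdot D_j\cdot Z)=0
 \quad\text{for every integral surface }Z\subset X.
\]
This condition does not depend on the basis. The method of proof of
Theorem~\ref{thm:rigidity} also yields the following criterion, which for
$k=\CC$ is due to Watanabe \cite[Theorem~1.2]{Watanabe}.

\begin{theorem}\label{thm:numerical}
Let $X$ be a smooth Fano variety of positive dimension over an
algebraically closed field $k$ of any characteristic. The following are
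equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is a complete flag variety.
\item $X$ carries a positive-definite quadratic relation, and
$-K_X\cdot C\geq2$ for every rational curve $C\subset X$.
\end{enumerate}
\end{theorem}

The complex proofs in \cite{WW,Watanabe} begin by contracting extremal
rays and then bound the dimensions of the fibers. Two difficulties arise
in characteristic $p$. The contraction theorem is not available in
arbitrary dimension, and a fibration of a smooth variety may have no
reduced fiber. We deal with both in Proposition~\ref{prop:contraction}.
From \cite[Proposition~2.1]{Watanabe} we take the technique of testing a
quadratic relation on a surface whose curves are numerically
proportional. Applied to ruled surfaces, it shows that the curves of an
unsplit family partition $X$, so that the evaluation map of the family is
purely inseparable. A genus computation then shows that this map is an
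isomorphism.

Once enough $\PP^1$-fibrations have been constructed, the recognition
theorem of Grojnowski and Shepherd-Barron \cite{GSB} identifies the
variety. For Theorem~\ref{thm:rigidity}, the unsplit curves are the limits
of the lines on the generic fiber, and the relation is carried to the
special fiber by $\ell$-adic cohomology.

\section{Quadratic relations and unsplit families}\label{sec:families}

We follow Koll\'ar \cite{Kollar} for spaces of rational curves and Milne
\cite{Milne} for \'etale cohomology. In this section $k$ is an
algebraically closed field of arbitrary characteristic, and $X$ is a
smooth projective variety over $k$ of dimension $n\geq1$.

Varieties are integral. A rational curve is an integral curve with
normalization $\PP^1$, and we use the same letter for a curve and its
numerical class. By a \emph{smooth $\PP^1$-fibration} we mean a smooth
projective morphism all of whose geometric fibers are projective lines.

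\begin{lemma}\label{lem:ruled}
Let $\Sigma\to T$ be a smooth $\PP^1$-fibration over a smooth projective
curve, with a fiber $f$ and a section $T_0$. Let $u:\Sigma\to X$ be a
morphism, and put $\gamma=u_*f$ and $\beta=u_*T_0$. Every quadratic
relation $Q$ on $X$ satisfies
\begin{equation}\label{eq:ruled}
 2Q(\gamma,\beta)=(T_0^2)\,Q(\gamma,\gamma).
\end{equation}
If $Q(\gamma,\gamma)\neq0$ and $\beta\in\RR\gamma$, then
$\dim u(\Sigma)\leq1$.
\end{lemma}

\begin{proof}
The classes $T_0$ and $f$ form a basis of $N^1(\Sigma)$. Intersecting
with each of them, we find for $D\in N^1(X)$ that
\[
 u^*D\equiv(D\cdot\gamma)\,T_0
 +\bigl(D\cdot\beta-(D\cdot\gamma)T_0^2\bigr)f.
\]
Hence, for $D,E\in N^1(X)$,
\begin{equation}\label{eq:product}
 u^*D\cdot u^*E=(D\cdot\gamma)(E\cdot\beta)+(D\cdot\beta)(E\cdot\gamma)
 -(D\cdot\gamma)(E\cdot\gamma)\,T_0^2.
\end{equation}
The projection formula gives $\sum q_{ij}\,u^*D_i\cdot u^*D_j=0$, and by
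\eqref{eq:product} this is \eqref{eq:ruled}.

Suppose that $\beta=t\gamma$ and $Q(\gamma,\gamma)\ne0$. Then
\eqref{eq:ruled} gives $T_0^2=2t$. For an ample divisor $A$ on $X$,
formula \eqref{eq:product} now reads
\[
 (u^*A)^2=(A\cdot\gamma)^2(2t-T_0^2)=0.
\]
Thus $u$ is not generically finite onto its image.
\end{proof}

The same identity computes relative canonical classes.

\begin{lemma}\label{lem:canonical}
Let $X\to Y$ be a smooth $\PP^1$-fibration with fiber class $\gamma$, and
let $Q$ be a quadratic relation on $X$ with $Q(\gamma,\gamma)\neq0$. Then
\[
 -K_{X/Y}\cdot\beta=\frac{2Q(\gamma,\beta)}{Q(\gamma,\gamma)}
 \qquad\text{for all }\beta\in N_1(X).
\]
\end{lemma}

\begin{proof}
We may assume that $\beta$ is the class of an integral curve, with
normalization $\nu:T\to X$. The ruled surface $\Sigma=T\times_YX$ has the
section $T_0=(\mathrm{id},\nu)$, whose normal bundle is $\nu^*T_{X/Y}$.
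Hence $T_0^2=-K_{X/Y}\cdot\beta$, and \eqref{eq:ruled} applies.
\end{proof}

We call a rational curve $C\subset X$ \emph{unsplit} if it is not
numerically equivalent to a sum of two or more rational curves, with
repetitions allowed. Let $C$ be unsplit, and let $V$ be an irreducible
component of $\operatorname{RatCurves}^n(X)$ containing a point that
represents $C$. Then $V$ is a normal projective variety, and its universal
family consists of a smooth $\PP^1$-fibration $\pi:U\to V$ and an
evaluation morphism $e:U\to X$. We use the following properties, which
hold in every characteristic \cite[II.1.2 and II.2.11--II.2.15]{Kollar}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each closed point $v\in V$, the map $e$ sends $\pi^{-1}(v)$
birationally onto a rational curve $C_v$ numerically equivalent to $C$.
\item $\dim V\geq n-3-K_X\cdot C$.
\item The assignment $v\mapsto C_v$ has finite fibers. For $v$ in a dense
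open subset $V^\circ\subset V$, the equality $C_w=C_v$ implies $w=v$.
\item The birational parametrizations of the curves $C_v$ form an
irreducible component of the scheme $\Hom_{\mathrm{bir}}(\PP^1,X)$. If
$H$ is the normalization of this component, the evaluation map
$\PP^1\times H\to X$ is the composite of a surjection
$\PP^1\times H\to U$ with $e$.
\end{enumerate}
Here $V$ is the quotient $H/\Aut(\PP^1)$. Property (c) holds because
normalization is finite and birational, and because a birational
parametrization is determined by its image up to $\Aut(\PP^1)$.

\begin{proposition}\label{prop:contraction}
Let $C\subset X$ be an unsplit rational curve with $-K_X\cdot C\geq2$.
Suppose that $Q(C,C)\neq0$ for some quadratic relation $Q$ on $X$. Then
$-K_X\cdot C=2$, and $C$ is a fiber of a smooth $\PP^1$-fibration from
$X$ onto a smooth projective variety.
\end{proposition}

\begin{proof}
Let $\pi:U\to V$ and $e:U\to X$ be as above. We show that $e$ is an
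isomorphism.

\smallskip\noindent
\emph{Step 1: the evaluation map is finite and surjective.}
We claim that, for every closed point $v\in V$,
\begin{equation}\label{eq:finite}
 \pi\bigl(e^{-1}(C_v)\bigr)\text{ is a finite set.}
\end{equation}
Otherwise the projective set $e^{-1}(C_v)$ contains an integral curve $Z$
that does not lie in a fiber of $\pi$. Let $T$ be the normalization of
$Z$, put $\Sigma=U\times_VT$, and let $u:\Sigma\to X$ be induced by $e$.
The map $T\to U$ defines a section $T_0$ of $\Sigma\to T$ with
$u(T_0)\subset C_v$. By (a), a fiber of $\Sigma$ pushes forward to the
class of $C$, and $u_*T_0$ is a multiple of that class, possibly zero.
Lemma~\ref{lem:ruled} shows that $u(\Sigma)$ is an irreducible curve.
Thus $C_w$ is the same curve for all $w$ in the infinite set $\pi(Z)$.
This contradicts (c) and proves \eqref{eq:finite}.

Each point of $e(U)$ lies on some $C_v$, and $e$ is finite on every fiber
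of $\pi$. Hence \eqref{eq:finite} shows that $e$ is quasi-finite, and so
finite. By (b),
\[
 n\geq\dim U=\dim V+1\geq n-2-K_X\cdot C\geq n.
\]
Therefore $-K_X\cdot C=2$ and $e$ is surjective.

\smallskip\noindent
\emph{Step 2: the evaluation map is purely inseparable.}
The map $e$ is finite and surjective, $U$ is integral, and $X$ is normal.
By the going-down theorem, every irreducible component of $e^{-1}(C_v)$
maps onto $C_v$. By \eqref{eq:finite}, such a component lies in a fiber
of $\pi$. It is therefore an entire fiber $\pi^{-1}(w)$, with $C_w=C_v$.
For $v\in V^\circ$, property (c) now gives the equality of sets
\[
 e^{-1}(C_v)=\pi^{-1}(v).
\]

Let $s$ be the separable degree of the extension $k(U)/k(X)$. There is a
dense open subset $X^\circ\subset X$ whose closed points have exactly $s$
preimages under $e$. Choose $v\in V^\circ$ such that $C_v$ meets
$X^\circ$. Since $\pi^{-1}(v)\to C_v$ is birational, a general point of
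$C_v$ has exactly one preimage in $U$. Hence $s=1$.

In characteristic zero this already shows that $e$ is birational. In the
next two steps we assume that $k$ has characteristic $p>0$.

\smallskip\noindent
\emph{Step 3: a general member is smooth and has trivial normal bundle.}
Choose a power $q$ of $p$ with $k(U)^q\subset k(X)$. As $X$ is normal, we
have $(e_*\cO_U)^q\subset\cO_X$. Thus $e$ is bijective, and the relative
Frobenius morphism $U\to U^{(q)}$ factors as
\[
 U\xrightarrow{\ e\ }X\longrightarrow U^{(q)}.
\]
Composing the second arrow with $\pi^{(q)}$, we obtain a morphism
$X\to V^{(q)}$ whose closed fibers are, as sets, the curves $C_v$. Let
$h:X\to Y$ be its Stein factorization. The closed fibers of $h$ are the
same sets, and $h_*\cO_X=\cO_Y$.

Let $Y^\circ\subset Y$ be a dense smooth open subset over which $h$ is
flat, and let $y\in Y^\circ$ be a closed point. The scheme-theoretic fiber
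$X_y$ is a local complete intersection curve with trivial normal bundle
in $X$. In particular $\omega_{X_y}\simeq\omega_X|_{X_y}$. Write its cycle
as $[X_y]=mC_v$ with $m\geq1$. Serre duality on $X_y$ and Step~1 give
\[
 -2\chi(\cO_{X_y})=\deg\omega_{X_y}=m\,(K_X\cdot C_v)=-2m.
\]
On the other hand, the generic fiber $X_\eta$ of $h$ satisfies
$H^0(X_\eta,\cO)=k(Y)$. By flatness,
\[
 m=\chi(\cO_{X_y})=\chi(\cO_{X_\eta})
 =1-\dim_{k(Y)}H^1(X_\eta,\cO)\leq1.
\]
Hence $m=1$ and $\chi(\cO_{X_y})=1$. The curve $X_y$ is Cohen--Macaulay,
irreducible and generically reduced, so it is integral. Its arithmetic
genus is zero. Consequently $C_v=X_y\simeq\PP^1$, and the normal bundle of
$C_v$ in $X$ is trivial.

\smallskip\noindent
\emph{Step 4: the evaluation map is separable.}
Let $\varphi:\PP^1\to X$ parametrize the curve $C_v$ of Step~3. The exact
sequence
\[
 0\longrightarrow\cO_{\PP^1}(2)\longrightarrow\varphi^*T_X
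 \longrightarrow\cO_{\PP^1}^{\oplus(n-1)}\longrightarrow0
\]
shows that $\varphi^*T_X$ is globally generated and has vanishing $H^1$.
Thus $\Hom(\PP^1,X)$ is smooth at $[\varphi]$, and it coincides with $H$
near this point. The evaluation map $\PP^1\times H\to X$ is smooth along
$\PP^1\times\{[\varphi]\}$ by \cite[II.3.5.4]{Kollar}. Hence
$k(\PP^1\times H)$ is a separable extension of $k(X)$. By (d), it contains
$k(U)$ as an intermediate field, so $k(U)/k(X)$ is separable. Together
with Step~2, this shows that $e$ is birational.

\smallskip
In every characteristic, then, $e$ is a finite birational morphism onto a
normal variety, and so it is an isomorphism. The map
$\pi\circ e^{-1}:X\to V$ is a smooth $\PP^1$-fibration having $C$ as a
fiber. Its base is smooth because $X$ is smooth.
\end{proof}

Kanemitsu and Watanabe \cite{KW} construct contractions from unsplit
families in characteristic $p$ when $T_X$ is nef. In their setting the
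evaluation maps are smooth from the outset. Here no curve is known to be
free until Step~3.

We use the main theorem of \cite{GSB} in the following special case, in
which the base is $\Spec k$. For complex Fano manifolds the corresponding
result is due to Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski
\cite{OSWW}.

\begin{theorem}[Grojnowski--Shepherd-Barron]\label{thm:GSB}
Let $X\to Y_i$, for $1\leq i\leq r$, be smooth $\PP^1$-fibrations onto
projective varieties, with fibers $C_i$. Assume that the classes
$K_{X/Y_i}$ form a basis of $N^1(X)$. Then $(-K_{X/Y_i}\cdot C_j)_{i,j}$
is a Cartan matrix of finite type, and $X\simeq\cF_k$, where $\cF$ is the
flag scheme of the Chevalley group defined by this matrix.
\end{theorem}

\begin{theorem}\label{thm:unsplit}
Let $Q$ be a positive-definite quadratic relation on $X$. Suppose that
$N_1(X)$ has a basis of unsplit rational curves $C_1,\ldots,C_r$ with
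$-K_X\cdot C_i\geq2$ for all $i$. Then $X$ is the complete flag variety
defined by the Cartan matrix
\[
 \left(\frac{2Q(C_i,C_j)}{Q(C_i,C_i)}\right)_{i,j}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:contraction}, each $C_i$ is a fiber of a smooth
$\PP^1$-fibration $X\to Y_i$. By Lemma~\ref{lem:canonical}, the displayed
matrix equals $(-K_{X/Y_i}\cdot C_j)$. It is invertible, since $Q$ is
definite and the $C_i$ form a basis. Hence the classes $K_{X/Y_i}$ form a
basis of $N^1(X)$, and Theorem~\ref{thm:GSB} applies.
\end{proof}

We next recall the standard facts about flag varieties that will be
needed. They hold over any algebraically closed field; see
\cite{Demazure73,Demazure74}. Let $F=G/B$, where $G$ is simply connected
of rank $r$. The minimal parabolic subgroups give $r$ smooth
$\PP^1$-fibrations $F\to G/P_i$. Let $\Gamma_i$ be the fiber of the $i$-th
fibration through the base point. The matrix
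$(-K_{F/(G/P_i)}\cdot\Gamma_j)$ is the Cartan matrix that defines $F$. The
fundamental line bundles $L_1,\ldots,L_r$ form a basis of $\Pic(F)$, their
sum is ample, and
\begin{equation}\label{eq:flag-basic}
 L_i\cdot\Gamma_j=\delta_{ij},\qquad
 -K_F=2\sum_{i=1}^rL_i,\qquad b_2(F)=r.
\end{equation}
Here $b_2$ is the $\ell$-adic Betti number, computed from the Bruhat
decomposition. The map from $\Sym(\Pic(F)_\QQ)$ to the rational Chow ring
kills the Weyl group invariants of positive degree. An invariant inner
product on the rational span of the coroots therefore gives a
positive-definite rational symmetric matrix $(q_{ij})$ with
\begin{equation}\label{eq:flag-relation}
 \sum_{i,j=1}^rq_{ij}\,L_i\cdot L_j=0\quad\text{in }A^2(F)_\QQ.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
Formulas \eqref{eq:flag-basic} and \eqref{eq:flag-relation} show that (1)
implies (2).

Assume (2). Mori's cone theorem holds for smooth projective varieties in
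every characteristic \cite{Mori}. It shows that the cone of curves of $X$
has finitely many extremal rays, each containing a rational curve. These
rays span $N_1(X)$. In each ray choose a rational curve of least
anticanonical degree. If it were numerically a sum of two or more rational
curves, all the summands would lie in the same ray and have smaller
degree. The chosen curves are therefore unsplit. They contain a basis of
$N_1(X)$, and Theorem~\ref{thm:unsplit} gives (1).
\end{proof}

\begin{remark}\label{rem:wild}
The degree hypothesis is what excludes nonreduced fibers in Step~3. In
characteristic two, consider the wild conic bundle
\[
 X=\{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\}\subset\PP^2\times\PP^2
\]
(see \cite{Kollar91}). It is a $\PP^1$-bundle over the second factor. If
$H_1,H_2$ are the two hyperplane classes, then $-K_X=2H_1+H_2$ and
\[
 H_1^3=H_2^3=0,\qquad H_1^2H_2=2,\qquad H_1H_2^2=1.
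\]
Thus $X$ is Fano, and $H_1^2-2H_1H_2+4H_2^2$ is a positive-definite
quadratic relation. Every fiber of the first projection is a double line.
The reduced lines are unsplit and partition $X$. However, they have
anticanonical degree one, and the evaluation map of their family is
inseparable.
\end{remark}

\section{Rigidity over an arbitrary base}\label{sec:rigidity}

We first treat a discrete valuation ring. It may have equal or mixed
characteristic, and any ramification.

\begin{proposition}\label{prop:dvr}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and
algebraically closed residue field $k$. Let $\cX$ be a smooth projective
$R$-scheme with $\cX_{\overline K}\simeq\cF_{\overline K}$. If every
rational curve in the special fiber $X=\cX_k$ has positive anticanonical
degree, then $X\simeq\cF_k$.
\end{proposition}

\begin{proof}
We may assume that $\cF$ has positive relative dimension. Replacing $R$ by
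its integral closure in a finite extension of $K$ does not change $X$. We
may therefore assume that $\cX_K\simeq\cF_K$, so that the line bundles
$L_i$ and the curves $\Gamma_i\simeq\PP^1$ are defined over $K$. The
special fiber $X$ is smooth, and it is connected by Zariski's
connectedness theorem.

\smallskip\noindent
\emph{Step 1: the anticanonical class is even.}
The scheme $\cX$ is regular, and its special fiber is an integral
principal divisor. Hence restriction $\Pic(\cX)\to\Pic(\cX_K)$ is an
isomorphism. Let $\mathcal L_i$ be the extension of $L_i$, and put
$D_i=\mathcal L_i|_X$. The equality $-K_{\cX_K}=2\sum L_i$ extends to
$\cX$ and restricts to
\[
 -K_X=2\sum_{i=1}^rD_i.
\]
Together with the hypothesis, this gives
\begin{equation}\label{eq:two}
 -K_X\cdot C\geq2\quad\text{for every rational curve }C\subset X.
\end{equation}

\smallskip\noindent
\emph{Step 2: the limits of the lines are unsplit.}
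The closure of $\Gamma_j$ in $\cX$ is flat over $R$. Let $C_j$ be the cycle
of its special fiber. All components of $C_j$ are rational curves
\cite[II.2.2]{Kollar}. Degrees of line bundles are constant in flat
families, so
\begin{equation}\label{eq:dual}
 D_i\cdot C_j=\delta_{ij},\qquad -K_X\cdot C_j=2.
\end{equation}
By \eqref{eq:two}, a sum of two or more rational curves has anticanonical
degree at least four. Thus $C_j$ is a single rational curve with
multiplicity one, and it is unsplit.

\smallskip\noindent
\emph{Step 3: the quadratic relation specializes.}
Choose a prime $\ell$ invertible in $k$. Smooth and proper base change
\cite[VI.4]{Milne} gives an isomorphism of graded rings
\[
 H^*(X,\QQ_\ell)\simeq H^*(\cX_{\overline K},\QQ_\ell)
\]
that matches $c_1(D_i)$ with $c_1(L_i)$; we suppress Tate twists. In
particular $\dim N^1(X)\leq b_2(X)=r$. It follows from \eqref{eq:dual} that
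$D_1,\ldots,D_r$ and $C_1,\ldots,C_r$ are dual bases of $N^1(X)$ and
$N_1(X)$.

By \eqref{eq:flag-relation}, the class $\sum q_{ij}\,c_1(D_i)c_1(D_j)$
vanishes in $H^4(X,\QQ_\ell)$. It therefore has degree zero on every
surface in $X$, including those that do not lift to $\cX_K$. We obtain a
positive-definite quadratic relation $Q$ on $X$ with
$Q(C_i,C_j)=q_{ij}$.

\smallskip\noindent
\emph{Step 4: identification of the special fiber.}
By Steps~2 and~3, Theorem~\ref{thm:unsplit} applies to $X$. Thus $X$ is the
complete flag variety defined by the Cartan matrix $(2q_{ij}/q_{ii})$. Now
apply Lemma~\ref{lem:canonical} to the fibrations $G/B\to G/P_i$ over
$\overline K$, with the relation \eqref{eq:flag-relation}. It shows that
the same matrix defines $\cF$. Hence $X\simeq\cF_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $S^\circ\subset S$ be the set of points at which the geometric fiber of
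$\cX$ is isomorphic to that of $\cF\times S$. It is nonempty by hypothesis,
and it is the image of
\[
 I=\Isom_S(\cF\times S,\cX)\longrightarrow S.
\]
The scheme $I$ is locally of finite type over $S$. The obstruction to
lifting an isomorphism across a small extension of Artin local rings with
residue field $\kappa$ lies in a direct sum of copies of
$H^1(\cF_\kappa,T_{\cF_\kappa})$. This group vanishes in every
characteristic by Demazure's theorem \cite{Demazure77}. Hence $I\to S$ is
smooth, and $S^\circ$ is open.

Let $s'\in S^\circ$, and let $s$ be a specialization of $s'$. Since $S$ is
noetherian, there is a discrete valuation ring $R$ with a morphism
$\Spec R\to S$ sending the generic point to $s'$ and the closed point to
$s$. After enlarging $R$, we may assume that it is complete with
algebraically closed residue field. Proposition~\ref{prop:dvr} gives
$s\in S^\circ$.

An open subset of a noetherian scheme that is stable under specialization
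is closed. As $S$ is connected, we conclude that $S^\circ=S$. The smooth
surjection $I\to S$ has sections \'etale locally on $S$, and these are the
required trivializations.
\end{proof}

In positive characteristic, Gutt \cite{Gutt} proved a version of the
rigidity theorem of Hwang and Mok \cite{HM} for cominuscule varieties. It
requires a lower bound on the characteristic, which depends on a very
ample line bundle on the special fiber. No such bound occurs in
Theorem~\ref{thm:rigidity}. For Fano threefolds in families in positive
and mixed characteristic, see \cite{Tanaka}.

\begin{remark}
The positivity hypothesis cannot be dropped, since $\PP^1\times\PP^1$
specializes to the Hirzebruch surface with a section of self-intersection
$-2$. The theorem also does not extend as it stands to arbitrary parabolic
subgroups. Some partial flag varieties have nonhomogeneous Fano
specializations already over $\CC$; see \cite{PP} and \cite[\S3]{WW}. We do
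not treat partial flag varieties here.
\end{remark}

Javanpeykar and Loughran call a smooth proper scheme a \emph{flag scheme}
if all its geometric fibers are flag varieties. They prove that a dense
open subscheme of the spectrum of a ring of integers carries only finitely
many flag schemes of each relative dimension, up to isomorphism
\cite[Theorem~1.4 and \S3.2]{JLflags}. This is a step in their program on
the Shafarevich conjecture for Fano varieties, but it assumes that every
reduction is homogeneous. For complete flag varieties we can now replace
that assumption by the Fano condition.

\begin{corollary}\label{cor:shafarevich}
Let $K$ be a number field, let $S\subset\Spec\cO_K$ be a dense open
subscheme, and let $n\geq1$. Up to isomorphism, there are only finitely
many Fano schemes over $S$ of relative dimension $n$ whose geometric
generic fiber is a complete flag variety.
\end{corollary}

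\begin{proof}
A Fano scheme is projective over its base, because its anticanonical
bundle is relatively ample. By Theorem~\ref{thm:rigidity}, each of the
schemes in question is a flag scheme over $S$. The finiteness theorem just
quoted applies.
\end{proof}

Such finiteness fails for Fano schemes in general, already for threefolds
of Picard number two \cite[Theorem~1.4]{JLFano}. We close with a local
criterion.

\begin{corollary}\label{cor:local}
Let $K$ be a nonarchimedean local field, and let $X$ be a $K$-variety such
that $X_{\overline K}$ is a complete flag variety. Then $X$ is the generic
fiber of a Fano scheme over $\cO_K$ if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X(K)\neq\emptyset$, and
\item the inertia group of $K$ acts trivially on
$\Pic(X_{K^{\mathrm{sep}}})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{Demazure77}, a form of a complete flag variety over a field is the
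variety of Borel subgroups of the identity component of its automorphism
group. This group is adjoint semisimple.

Suppose that $\cX$ is a Fano model of $X$. By Theorem~\ref{thm:rigidity},
$\cX$ becomes isomorphic to $\cF$ over the strict henselization of $\cO_K$.
Hence $X$ becomes isomorphic to $\cF$ over the maximal unramified extension
of $K$, which gives (ii). The special fiber is homogeneous under a connected
group over a finite field, so it has a rational point by Lang's theorem.
Hensel's lemma lifts this point and gives (i).

Conversely, put $G=\Aut^0(X)$. Condition (i) says that $G$ is quasi-split.
The Galois group permutes the basis $L_1,\ldots,L_r$ of the Picard group in
the same way as it permutes the nodes of the Dynkin diagram. By (ii), the
latter action is unramified. Thus $G$ is the twist of a pinned Chevalley
group by an unramified action on its diagram, and it extends to a
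semisimple group scheme over $\cO_K$ \cite[Exp.~XXIV, \S3]{SGA3}. The scheme
of Borel subgroups of this extension is a Fano model of $X$.
\end{proof}

\end{document}
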